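# A one-jump principle for functional limit theorems of linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for finite-dimensional convergence of the partial sums of a linear process with i.i.d. innovations to be functional convergence, in each of Skorokhod's four topologies. No assumption is made on the innovation law, the coefficients or the normalization. The condition says that the responses to single innovations satisfy Skorokhod's modulus condition. For heavy-tailed innovations it gives the sharp form of the Avram–Taqqu conjecture, without absolute summability. For finite variance it characterizes the linear processes satisfying the Donsker–Davydov invariance principle, and shows that this principle can fail when the spectral density is continuous and strictly positive.

## 1. Introduction and results

Let $Z_l$, $l\in\mathbb Z$, be independent copies of a nondegenerate random variable $Z$. Put
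$$X_i=\sum_{j\in\mathbb Z}c_jZ_{i-j},\qquad S_k=X_1+\dots+X_k,\qquad V_n(t)=\frac{S_{\lfloor nt\rfloor}-\lfloor nt\rfloor\mu_n}{b_n}\quad(0\le t\le1),$$
where $b_n>0$ and $\mu_n\in\mathbb R$. We assume only that the series converges a.s. at both ends. With $\|\cdot\|$ the supremum norm, write
$$g_{n,l}(t)=c_{l+1}+\dots+c_{l+\lfloor nt\rfloor},\qquad m_{n,l}=\|g_{n,l}\|.$$
Then $S_{\lfloor nt\rfloor}=\sum_l g_{n,l}(t)Z_{-l}$, so finite-dimensional convergence of $V_n$ is a classical question about independent summands. We determine when $V_n$ converges in $D[0,1]$.

### 1.1 Previous results

*Heavy tails.* For innovations with tail index $\alpha\in(0,2)$, Avram and Taqqu [2] showed that $J_1$ convergence generally fails. They proved $M_1$ convergence for suitable nonnegative coefficients, and conjectured $M_2$ convergence when all partial sums of the coefficients lie between $0$ and their total. Basrak and Krizmanić [3] obtained this for causal filters with $\sum|c_j|^\delta<\infty$ for some $\delta<\min(1,\alpha)$.

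Louhichi and Rio [14] improved the $M_1$ result using association. For absolutely summable coefficients, Balan, Jakubowski and Louhichi [5] characterized finite-dimensional convergence to stable Lévy motion. They also gave sufficient conditions for convergence in Jakubowski's $S$ topology [9]. Further sufficient conditions, allowing dependent innovations, random coefficients or enlarged path spaces, appear in [4, 12, 18].

*Finite variance.* Suppose $\sigma_n=(\operatorname{Var}S_n)^{1/2}$ is regularly varying with index $H>0$. Davydov [7] proved convergence to fractional Brownian motion under extra moment assumptions. Two moments suffice if $H>1/2$ [11]. For $H\le1/2$, a moment of order greater than $1/H$ suffices [8]. Two moments do not always suffice when $H=1/2$ [15, 20], and necessary moment conditions are known for fractional filters [10].

To my knowledge, no necessary and sufficient condition was known for general filters, even for a Brownian limit.

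### 1.2 The main theorem

Let $d_J(a,b,c)$ be the distance from $b$ to $\{a,c\}$, and $d_M(a,b,c)$ the distance from $b$ to the segment joining $a$ and $c$. For $0<\delta\le1/10$ put $t_-=(t-\delta)\vee0$ and $t_+=(t+\delta)\wedge1$. Skorokhod's moduli $w_T(x,\delta)$ are the suprema of $d_J$ (for $T=J_1,J_2$) or $d_M$ (for $T=M_1,M_2$) at $(x(t_1),x(t),x(t_2))$, over $t\in[0,1]$ and

- $t_-\le t_1\le t\le t_2\le t_+$, for $J_1$ and $M_1$;
- $t_1\in[t_-,t_-+\delta/2]$ and $t_2\in[t_+-\delta/2,t_+]$, for $J_2$ and $M_2$.

Let $w_U$ be the ordinary modulus of continuity. Convergence "in $U$" means $J_1$ convergence to a continuous process.

Let $N_\varepsilon(x;G)$ be the largest number of nonoverlapping intervals $[s,t]$ with $s,t\in G$ and $|x(t)-x(s)|>\varepsilon$. Put $N_\varepsilon(x)=N_\varepsilon(x;[0,1])$. A sequence $V_n$ is $S$-tight exactly when $\|V_n\|$ and each $N_\varepsilon(V_n)$ are bounded in probability [9, Proposition 3.1]. Throughout, boundedness in probability is understood as $n\to\infty$.

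**Theorem 1.** *Suppose the finite-dimensional distributions of $V_n$ converge to those of a càdlàg process $V$ with $V(1)$ nondegenerate. Let $\xi_{n,l}=Z_{-l}\,g_{n,l}/b_n$ be the response to a single innovation.*

*(a) For each $T\in\{U,J_1,J_2,M_1,M_2\}$, we have $V_n\Rightarrow V$ in $T$ if and only if*
$$\lim_{\delta\to0}\limsup_{n\to\infty}\sum_lP\big(w_T(\xi_{n,l},\delta)>\varepsilon\big)=0\quad\text{for every }\varepsilon>0.\tag{1}$$

*(b) $\|V_n\|$ is bounded in probability if and only if $\sup_l\|\xi_{n,l}\|$ is.*

*(c) $(V_n)$ is $S$-tight if and only if $\sup_l\|\xi_{n,l}\|$ and each $\sup_lN_\varepsilon(\xi_{n,l})$ are bounded in probability.*

The moduli are homogeneous, so (1) involves only the coefficients, the normalization and the tail of $|Z|$. For example, if all $c_j\ge0$, then the responses are monotone and $w_{M_1}(\xi_{n,l},\delta)=0$. In that case every nondegenerate càdlàg finite-dimensional limit is an $M_1$ limit.

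We prove Theorem 1 for a larger class that includes Poisson shot noise (Section 2). Dependent innovations are not treated.

### 1.3 The sharp Avram–Taqqu theorem

We use the standard assumptions of [3]. The variable $Z$ has balanced regularly varying tails of index $\alpha\in(0,2)$, is centered if $\alpha>1$, and is symmetric if $\alpha=1$. Choose $a_n$ with $nP(|Z|>a_n)\to1$. Then $a_n^{-1}\sum_{i=1}^{\lfloor n\cdot\rfloor}Z_i$ converges to a stable Lévy process $L$.

**Theorem 2.** *Suppose $\Phi=\sum_jc_j\ne0$ converges, possibly conditionally, and put $\Phi_j=\sum_{i\le j}c_i$. Then $S_{\lfloor n\cdot\rfloor}/a_n\Rightarrow\Phi L$ in $T$ if and only if*
$$\sum_{|l|>2n}P(m_{n,l}|Z|>a_n)\to0\tag{E}$$
*and the corresponding condition below holds.*

| $T$ | Condition |
|---|---|
| $M_2$ | $0\le\Phi_j/\Phi\le1$ for all $j$ |
| $M_1$ | $c_j/\Phi\ge0$ for all $j$ |
| $J_2$ | $\Phi_j\in\{0,\Phi\}$ for all $j$ |
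| $J_1$ | exactly one $c_j$ is nonzero |

*Condition (E) holds if $(\Phi_j)$ has finite $p$-variation for some $p<\alpha$. If $P(|Z|>x)\sim\kappa x^{-\alpha}$, it is equivalent to $\sum_{|l|>2n}m_{n,l}^\alpha=o(n)$.*

Finite $p$-variation means that $\sum_k|\Phi_{j_{k+1}}-\Phi_{j_k}|^p$ is bounded over all finite increasing sequences $(j_k)$. For $p\le1$ this is $\sum|c_j|^p<\infty$, so Theorem 2 contains the theorem of [3]. The proof is independent of [3].

### 1.4 The sharp Donsker–Davydov theorem

Let $B_H$ be standard fractional Brownian motion, $0<H\le1$.

**Theorem 3.** *Let $EZ=0$, $EZ^2=1$, $0<\sum c_j^2<\infty$ and $\sigma_n^2=ES_n^2$.*

*(a) $S_{\lfloor n\cdot\rfloor}/\sigma_n\Rightarrow B_H$ in $U$ if and only if $\sigma_n$ is regularly varying with index $H$ and*
$$\sum_lP(m_{n,l}|Z|>\varepsilon\sigma_n)\to0\quad\text{for every }\varepsilon>0.\tag{2}$$

*(b) Assume this regular variation, and let $2\le p<\infty$. The convergence holds for every standardized $Z$ with $E|Z|^p<\infty$ if and only if*
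$$\sup_n\ \sup_{\lambda>0}\ \lambda^p\,\#\{l:m_{n,l}>\lambda\sigma_n\}<\infty.\tag{3}$$

One filter shows that neither (E) nor (2) can be dropped.

**Proposition 4.** *There is a causal filter with $c\in\ell^p$ for all $p>1$, $\Phi=1$ and $0\le\Phi_j\le1$, with the following properties.*

*(a) For every $Z$ as in Theorem 2 with $1<\alpha<2$ and $P(|Z|>x)\sim\kappa x^{-\alpha}$, the finite-dimensional distributions of $S_{\lfloor n\cdot\rfloor}/a_n$ converge to those of $L$, but $\max_{k\le n}|S_k|/a_n$ is not bounded in probability.*

*(b) For some symmetric $Z$ of variance one, $X$ has a continuous, strictly positive spectral density and $\sigma_n^2\sim n$, but Donsker's invariance principle fails.*

### 1.5 Method

Skorokhod's moduli are not subadditive, so there is no direct inequality between the modulus of a sum and those of its terms. We show instead that, simultaneously on all short time windows, $V_n$ moves like at most one of its summands (Proposition 11).

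The proof uses two scales. On windows of length about $\theta$, all but $O(\log(1/\theta))$ summands together contribute very little. On much shorter windows, two of the remaining summands are unlikely to move at once.

## 2. Setting and preliminaries

### 2.1 Stationary superpositions

Let $(Y_l)$ be a countable independent family of random sequences indexed by $\mathbb Z$, whose laws are permuted by the time shift. Suppose that, for some constants $e_l(i)$, the series
$$X_i=\sum_l\big(Y_l(i)-e_l(i)\big)$$
converges a.s. in a fixed enumeration and defines a stationary sequence. Define $V_n$ as before, and put
$$\xi_{n,l}(t)=b_n^{-1}\sum_{i=1}^{\lfloor nt\rfloor}Y_l(i).$$
We prove Theorem 1 in this setting, assuming that for each $\varepsilon>0$ and all large $n$,
$$\sup_{l,s,t}P\big(|\xi_{n,l}(t)-\xi_{n,l}(s)|>\varepsilon\big)\le\tfrac14.\tag{N}$$

Linear processes correspond to $Y_l(i)=c_{i+l}Z_{-l}$. For them (N) is automatic, by Lemma 6.

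Another example is the compensated sum of $h(i-s,a)$ over the points $(s,a)$ of a Poisson process with $\sigma$-finite intensity $ds\otimes\pi(da)$. Partition the state space into cells of mass at most $1/4$ that are permuted by the unit time shift, and let $Y_l$ be the sum over cell $l$. Then $P(Y_l\ne0)\le1/4$, so (N) holds.

The finite-dimensional hypothesis of Theorem 1 is in force through Section 4. Primes denote independent copies. We write
$$\eta_l(k)=\sum_{i=1}^k\big(Y_l(i)-Y_l'(i)\big),\qquad \operatorname{osc}_Ix=\sup_{s,t\in I}|x(t)-x(s)|.$$

### 2.2 Standard facts

We use Skorokhod's criterion [17, §3.2]. If the finite-dimensional distributions converge and $V$ has no fixed discontinuities, then $V_n\Rightarrow V$ in $T$ if and only if
$$\lim_{\delta\to0}\limsup_nP\big(w_T(V_n,\delta)>\varepsilon\big)=0\quad\text{for every }\varepsilon>0.\tag{4}$$
See also [6, 19] for $U$, $J_1$ and $M_1$. The less familiar cases $J_2$ and $M_2$ are proved in the Appendix.

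For independent events $E_l$,
$$1-\exp\Big(-\sum_lP(E_l)\Big)\le P\Big(\bigcup_lE_l\Big)\le\sum_lP(E_l).\tag{5}$$
If $F,F'$ are independent finite random vectors and $P(|F_i'|>v)\le1/2$ for every $i$, then conditioning on $F$ gives
$$P(\max_i|F_i|>2v)\le2P(\max_i|F_i-F_i'|>v).\tag{6}$$

### 2.3 Windows and grids

Let $\mathcal W_\delta$ be the family of *windows* $[2j\delta,(2j+4)\delta]\cap[0,1]$, for integers $0\le j<1/(2\delta)$. There are at most $1/\delta$ of them. Every subset of $[0,1]$ of diameter at most $2\delta$ lies in one. Put
$$\nu^\delta_\varepsilon(x)=\#\{I\in\mathcal W_\delta:\operatorname{osc}_Ix>\varepsilon\}.$$

Fix a finite grid $G_\delta\supset\{0,1\}$ of mesh at most $\delta/2$. For each of the five moduli, $x(t)$ is within $w_T(x,\delta)$ of a segment joining two grid values taken at times within $\delta$ of $t$. Consequently
$$w_T(x,\delta)\le\varepsilon\quad\Longrightarrow\quad\|x\|\le\max_{G_\delta}|x|+\varepsilon,\qquad\nu^\delta_{3\varepsilon}(x)\le3N_\varepsilon(x;G_\delta).\tag{7}$$
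For the second inequality, enlarge each counted window by $\delta$ on both sides. It then contains a grid increment exceeding $\varepsilon$ in absolute value. Enlarged windows whose indices agree modulo $3$ do not overlap.

### 2.4 Consequences of finite-dimensional convergence

The next two lemmas do not use (N).

**Lemma 5.** *(i) For every $\varepsilon>0$,*
$$\lim_{\delta\to0}\limsup_n\sup_{|t-s|\le\delta}P(|V_n(t)-V_n(s)|>\varepsilon)=0.$$
*In particular, $V$ has no fixed discontinuities.*

*(ii) The sequence $b_n$ is regularly varying with some index $H>0$, and $V(t)-V'(t)\overset d=t^H(V(1)-V'(1))$. With $\gamma=H/2$, there is $C_0$ such that*
$$b_k\le C_0(k/n)^\gamma b_n\qquad(1\le k\le n).\tag{8}$$

*(iii) There is $K_0$ such that, for all integers $a\ge0$, $k\ge1$ and all $v\ge K_0b_k$,*
$$\sum_lE\min\{(\eta_l(a+k)-\eta_l(a))^2,v^2\}\le v^2.\tag{9}$$

*Proof.* (i) Put $q_n(j)=P(|S_j-j\mu_n|>\varepsilon b_n)$ and $h=\lceil\delta n\rceil$. For $k,j\le h$, stationarity gives
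$$P(|S_k-k\mu_n|>2\varepsilon b_n)\le q_n(k+j)+q_n(j).$$
Average over $1\le j\le h$. For large $n$ the result is at most $(2/\delta)\int_0^{3\delta}P(|V_n(t)|>\varepsilon)\,dt$. The upper limit of this is at most $(2/\delta)\int_0^{3\delta}P(|V(t)|\ge\varepsilon)\,dt$, which tends to $0$ with $\delta$ because $V(0+)=0$.

(ii) This is Lamperti's argument [13]. Suppose $k_n\le n$ and $k_n/n\to t>0$. By (i), $(S_{k_n}-S'_{k_n})/b_n\Rightarrow V(t)-V'(t)$. Dividing by $b_{k_n}$ instead gives the nondegenerate limit $V(1)-V'(1)$. By convergence of types, $b_{k_n}/b_n\to\psi(t)$, where $\psi(t)\ge0$ is determined by
$$V(t)-V'(t)\overset d=\psi(t)(V(1)-V'(1)).$$
The function $\psi$ is multiplicative and continuous, with $\psi(1)=1$ and $\psi(0+)=0$. Hence $\psi(t)=t^H$ with $H>0$. Potter's bounds give (8).

(iii) By stationarity take $a=0$. The variables $(S_k-S_k')/b_k$ are tight. So for some $K_0$ their characteristic functions are all at least $e^{-1/7}$ on $[0,1/K_0]$.

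Each is the product of the real characteristic functions $\varphi_l$ of $\eta_l(k)/b_k$. These factors do not vanish on the interval, so they are positive there, and $\sum_l(1-\varphi_l)\le-\sum_l\log\varphi_l\le1/7$. Average over $[0,b_k/v]$ and use $1-(\sin y)/y\ge\min(y^2,1)/7$. ∎

**Lemma 6.** *For a linear process, (8) and (9) imply $\sup_lm_{n,l}=o(b_n)$. In particular, (N) holds.*

*Proof.* The coefficients are bounded because the defining series converges. Suppose $|c_{l+1}+\dots+c_{l+k}|\ge\varepsilon b_n$ for some $l$ and some $k\le n$. Changing $l$ by one changes this sum by at most $2\|c\|_\infty$. So its absolute value is at least $\varepsilon b_n/2$ for at least $\varepsilon b_n/(4\|c\|_\infty)$ indices $l$.

Apply (9) with $v=K_0C_0b_n$ and divide by $v^2$. Each of these indices contributes at least the positive constant $E\min\{\varepsilon^2(Z-Z')^2/(2K_0C_0)^2,1\}$. Since $b_n\to\infty$, this is impossible for large $n$. ∎

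### 2.5 From the sum to the summands

**Lemma 7.** *Let $\mathcal N_\varepsilon$ be either $N_\varepsilon(\cdot\,;G)$, with $0\in G\subset[0,1]$, or $\nu^\delta_\varepsilon$. For $\varepsilon>0$, all large $n$ and all $K\ge0$,*
$$P\big(\sup_l\mathcal N_{4\varepsilon}(\xi_{n,l})>8K\big)\le8P\big(\mathcal N_\varepsilon(V_n)>K\big).$$
*Also, $P(\sup_l\sup_G|\xi_{n,l}|>8\varepsilon)\le8P(\sup_G|V_n|>\varepsilon)$ for large $n$.*

*Proof.* Both counts satisfy $\mathcal N_{a+b}(x+y)\le\mathcal N_a(x)+\mathcal N_b(y)$. Put $\zeta_l=\xi_{n,l}-\xi_{n,l}'$ and $\zeta=\sum_l\zeta_l=V_n-V_n'$.

Condition on the unprimed variables. If $\mathcal N_{4\varepsilon}(\xi_{n,l})>8K$ for some $l$, fix such an $l$ and pairs of times witnessing the count. By (N) and Markov's inequality, with probability at least $1/2$ the increment of $\xi'_{n,l}$ exceeds $2\varepsilon$ in absolute value on at most half of these pairs. Hence
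$$P(\sup_l\mathcal N_{4\varepsilon}(\xi_{n,l})>8K)\le2P(\sup_l\mathcal N_{2\varepsilon}(\zeta_l)>4K).$$

Next use Lévy's reflection argument. Let $E_l$ be the event that $l$ is the first index with $\mathcal N_{2\varepsilon}(\zeta_l)>4K$. Changing the signs of all other summands preserves the joint law and the event $E_l$, and replaces $\zeta$ by $2\zeta_l-\zeta$. Since
$$\mathcal N_{2\varepsilon}(\zeta_l)\le\mathcal N_{2\varepsilon}(\zeta)+\mathcal N_{2\varepsilon}(2\zeta_l-\zeta),$$
we get $P(E_l)\le2P(E_l,\ \mathcal N_{2\varepsilon}(\zeta)>2K)$. Sum over $l$ and use $P(\mathcal N_{2\varepsilon}(\zeta)>2K)\le2P(\mathcal N_\varepsilon(V_n)>K)$.

The last assertion follows from the case $K=0$, with $2\varepsilon$ in place of $\varepsilon$, because all paths start at $0$. ∎

**Lemma 8.** *Each of (1) and (4) implies both of the following.*

*(W1) $\sup_l\|\xi_{n,l}\|$ is bounded in probability.*

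*(W2) For every $\varepsilon>0$, $\displaystyle\lim_{K\to\infty}\limsup_{\delta\to0}\limsup_nP\big(\sup_l\nu^\delta_\varepsilon(\xi_{n,l})>K\big)=0$.*

*Proof.* For every finite grid $G$, the portmanteau theorem gives
$$\limsup_nP(\max_G|V_n|>K)\le P(\|V\|\ge K),$$
$$\limsup_nP(N_\varepsilon(V_n;G)>K)\le P(N_{\varepsilon/2}(V)>K).$$
The right sides do not depend on $G$. They tend to $0$ as $K\to\infty$ because $V$ is càdlàg.

If (4) holds, apply (7) to $V_n$. This gives the analogues of (W1) and (W2) for $V_n$, and Lemma 7 transfers them to the summands.

If (1) holds, first transfer the two grid bounds to the summands by Lemma 7. Then apply (7) to every $\xi_{n,l}$ on the event $\{\sup_lw_T(\xi_{n,l},\delta)\le\varepsilon\}$. ∎

## 3. A maximal inequality

The next lemma uses chaining with a truncation level that decreases along the chain. This idea comes from bracketing theory for empirical processes [1, 16].

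**Lemma 9.** *Let $\gamma>0$, $p>\max(2,1/\gamma)$ and $v>0$, and let $m$ be a power of $2$. Let $f_l$ be independent symmetric random functions on $\{0,\dots,m\}$ whose sum converges a.s. For each dyadic interval $I=[a,b]\subset[0,m]$ of length at least $1$, put $v_I=v((b-a)/m)^\gamma$ and assume*
$$\sum_lP(\operatorname{osc}_If_l>v_I)\le1,\qquad\sum_lE\min\{(f_l(b)-f_l(a))^2,v_I^2\}\le v_I^2.$$
*Define*
$$F_I=\max_{k\in I}\Big|\sum_l(f_l(k)-f_l(a))\mathbf 1\{\operatorname{osc}_If_l\le v_I\}\Big|.$$
*Then $\|F_{[0,m]}\|_{L^p}\le C(p,\gamma)\,v$.*

*Proof.* By Fatou's lemma we may assume the family is finite. We use two consequences of Rosenthal's inequality:

- A sum of independent symmetric variables bounded by $y$, with total variance at most $y^2$, has $L^p$ norm at most $C_py$.
- A sum of independent indicators with total mean at most $1$ has $L^p$ norm at most $C_p$.

The first gives $\|F_I\|_{L^p}\le C_pv_I$ when $I$ has length $1$.

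Now let $I=[a,b]$ have halves $I_1,I_2$, with left endpoints $a_1=a$ and $a_2$. Put $\chi_l=\mathbf 1\{\operatorname{osc}_If_l\le v_I\}$ and $\chi_{l,i}=\mathbf 1\{\operatorname{osc}_{I_i}f_l\le v_{I_i}\}$. Then
$$F_I\le\Big|\sum_l(f_l(a_2)-f_l(a))\chi_l\Big|+v_I\sum_{i=1,2}\sum_l(1-\chi_{l,i})+\max(\Gamma_1,\Gamma_2),$$
where
$$\Gamma_i=\max_{k\in I_i}\Big|\sum_l(f_l(k)-f_l(a_i))\chi_{l,i}\chi_l\Big|.$$
The first sum has terms bounded by $v_I$ and variance at most $4^\gamma v_{I_1}^2=v_I^2$. So the first two terms together have $L^p$ norm at most $3C_pv_I$.

Since $\chi_l$ is an even function of $f_l$, the family $((2\chi_l-1)f_l)_l$ has the same law as $(f_l)_l$. Writing $\chi_l=\frac12(1+(2\chi_l-1))$ gives $\|\Gamma_i\|_{L^p}\le\|F_{I_i}\|_{L^p}$.

Let $Q_r$ be the maximum of $\|F_I\|_{L^p}/v_I$ over dyadic intervals of length $2^r$. We have shown
$$Q_0\le C_p,\qquad Q_r\le3C_p+2^{1/p-\gamma}Q_{r-1}.$$
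Since $1/p<\gamma$, the $Q_r$ are bounded by a constant depending only on $p$ and $\gamma$. ∎

## 4. The one-jump principle

Assume (W1), and define
$$\rho(K)=\sup_{k\ge1}\sum_lP\big(\operatorname{osc}_{[0,k]}\eta_l>Kb_k\big).$$
For fixed $k$, the variable $\sup_l\operatorname{osc}_{[0,k]}\eta_l/b_k$ is finite, because $\sum_l\eta_l$ converges. By (W1) these variables form a tight sequence. So (5) gives $\rho(K)\to0$ as $K\to\infty$.

The shift permutes the laws of the $Y_l$, so the same bound applies to every integer interval of length $k$. By (N), (6) and (8), for fixed $v,\delta$ and all large $n$,
$$\max_{I\in\mathcal W_\delta}\sum_lP(\operatorname{osc}_I\xi_{n,l}>v)\le2\rho\Big(\frac{v}{2C_0(10\delta)^\gamma}\Big).\tag{10}$$

**Proposition 10.** *Assume (W1) and let $\varepsilon>0$. There are $\theta,u>0$ and an integer $N\ge1$, with $Nu\le\varepsilon$, such that the following holds for all large $n$. For $W\in\mathcal W_\theta$, the set $A_W=\{l:\operatorname{osc}_W\xi_{n,l}>u\}$ satisfies $E|A_W|\le1/4$. Moreover, with probability at least $1-\varepsilon$,*
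$$|A_W|\le N\quad\text{and}\quad\operatorname{osc}_W\Big(V_n-\sum_{l\in A_W}\xi_{n,l}\Big)\le\varepsilon\qquad\text{for all }W\in\mathcal W_\theta.\tag{11}$$

*Proof.* Fix $p>\max(2,1/\gamma)$, and $K\ge K_0$ with $\rho(K)\le1/8$. For $\theta\le1/10$, to be chosen small, set
$$u=2KC_0(10\theta)^\gamma,\qquad N=\lceil\log_2(1/\theta)\rceil.$$
By (10), $E|A_W|\le1/4$ for large $n$. By independence,
$$P(|A_W|>N)\le(E|A_W|)^{N+1}\le\theta^2.$$

Fix $W$, with left endpoint $t_0$. For $t\in W$ put
$$x_l(t)=\xi_{n,l}(t)-\xi_{n,l}(t_0),\qquad R(t)=V_n(t)-V_n(t_0)-\sum_{l\in A_W}x_l(t).$$

*Step 1: the symmetrized small terms.* For large $n$, the values of $\lfloor nt\rfloor$ on $W$ form an integer interval $[a,a+m']$ with $m'\le5\theta n$. Choose a power of two $m\in[5\theta n,10\theta n)$. We apply Lemma 9 with $v=2u$ to
$$f_l(k)=\eta_l(a+\min(k,m'))/b_n.$$
A dyadic interval $I$ of length $k$ corresponds to an interval of length $k'\le k$ for $\eta_l$. If $k'=0$, the hypotheses on $I$ are trivial. Otherwise (8) gives
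$$Kb_{k'}/b_n\le KC_0(10\theta)^\gamma(k/m)^\gamma\le v_I,$$
and the hypotheses follow from $\rho(K)\le1$ and (9). Therefore
$$\widetilde R=\sum_l(x_l-x_l')\mathbf 1\{\operatorname{osc}_W(x_l-x_l')\le2u\}$$
satisfies $\|\sup_W|\widetilde R|\|_{L^p}\le Cu$. In this proof $C$ depends only on $p$ and $\gamma$.

*Step 2: removing the symmetrization.* All centering terms cancel in
$$R-R'=\sum_l\big(x_l\mathbf 1\{l\notin A_W\}-x_l'\mathbf 1\{l\notin A_W'\}\big).$$
The terms of this sum agree with those of $\widetilde R$ unless $l\in A_W\cup A_W'$. In that case they differ by at most $3u$. Since $|A_W|$ has $L^p$ norm at most $C_p$, we obtain $\|\sup_W|R-R'|\|_{L^p}\le Cu$.

By Lemma 5(i), for small $\theta$, large $n$ and every $t\in W$,
$$P(|R'(t)|>\varepsilon/4)\le P(A'_W\ne\emptyset)+P(|V_n(t)-V_n(t_0)|>\varepsilon/4)\le\tfrac12.$$
So (6) and Markov's inequality give
$$P(\operatorname{osc}_WR>\varepsilon)\le2(4Cu/\varepsilon)^p.$$

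*Step 3: all windows.* The probability that (11) fails is at most $\theta+2\theta^{-1}(4Cu/\varepsilon)^p$. This tends to $0$ with $\theta$, because $\gamma p>1$. Also $Nu\to0$. Choose $\theta$ small enough. ∎

**Proposition 11 (one-jump principle).** *Assume (W1) and (W2), and let $\varepsilon>0$. Let $\Omega_{n,\delta}$ be the event that for every $I\in\mathcal W_\delta$ there is an index $l(I)$ with*
$$\operatorname{osc}_I(V_n-\xi_{n,l(I)})\le3\varepsilon,\qquad\sup_{l\ne l(I)}\operatorname{osc}_I\xi_{n,l}\le\varepsilon.$$
*Then $\liminf_{\delta\to0}\liminf_nP(\Omega_{n,\delta})\ge1-\varepsilon$.*

*Proof.* Take $\theta,u,N$ from Proposition 10, and let $\delta\le\theta/2$. Every $I\in\mathcal W_\delta$ lies in some $W\in\mathcal W_\theta$. Hence, for large $n$,
$$\sum_lP(\nu_u^\delta(\xi_{n,l})\ge1)\le\sum_{W\in\mathcal W_\theta}E|A_W|\le1/\theta.$$

Say there is a *collision* if two different responses both oscillate by more than $u$ on the same $I\in\mathcal W_\delta$. Condition on one response and use its independence from the others. For every $K$ this gives
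$$P(\text{collision})\le P\big(\sup_l\nu^\delta_u(\xi_{n,l})>K\big)+\frac K\theta\max_{I\in\mathcal W_\delta}\sum_lP(\operatorname{osc}_I\xi_{n,l}>u).$$
Let $n\to\infty$, then $\delta\to0$, then $K\to\infty$. By (10) and (W2),
$$\lim_{\delta\to0}\limsup_nP(\text{collision})=0.$$

Suppose (11) holds and there is no collision. For $I\subset W$, let $l(I)$ be the index with $\operatorname{osc}_I\xi_{n,l}>u$ if there is one, and any index otherwise. All other responses oscillate by at most $u\le\varepsilon$ on $I$. By (11),
$$\operatorname{osc}_I(V_n-\xi_{n,l(I)})\le\varepsilon+(N+1)u\le3\varepsilon.\qquad∎$$

**Proof of Theorem 1.** (a) Assume either (1) or (4). By Lemma 8, Proposition 11 applies.

Each $w_T(\cdot,\delta)$ is a supremum of nonnegative functionals $\phi$, each depending on at most three times in one window $I\in\mathcal W_\delta$. They satisfy
$$\phi(0)=0,\qquad|\phi(x)-\phi(y)|\le\operatorname{osc}_I(x-y).$$
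On $\Omega_{n,\delta}$ we therefore have $|\phi(V_n)-\sup_l\phi(\xi_{n,l})|\le3\varepsilon$ for every such $\phi$. Taking suprema,
$$\Big|w_T(V_n,\delta)-\sup_lw_T(\xi_{n,l},\delta)\Big|\le3\varepsilon.$$
Since $\varepsilon$ is arbitrary, (5) shows that each of (1) and (4) implies the other. Lemma 5(i) and Skorokhod's criterion prove (a).

(b), (c) Necessity follows from Lemma 7. For sufficiency, use Proposition 10. On the event (11),
$$\|V_n\|\le\theta^{-1}\big(\varepsilon+2N\sup_l\|\xi_{n,l}\|\big),\qquad N_{2\varepsilon}(V_n)\le\theta^{-1}\big(1+N\sup_lN_u(\xi_{n,l})\big).$$
For the second bound, consider nonoverlapping intervals on which $V_n$ moves by more than $2\varepsilon$. At most $1/\theta$ of them are longer than $2\theta$. Each of the others lies in a window $W$, and some $\xi_{n,l}$ with $l\in A_W$ moves by more than $u$ on it. Since $\varepsilon$ can be arbitrarily small, (b) and (c) follow. ∎

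## 5. Proof of Theorem 2

Take $b_n=a_n$ and $\mu_n=0$. Regular variation gives $nP(x|Z|>a_n)\to x^\alpha$. It also gives $P(|Z|>\varepsilon x)\le C_\varepsilon P(|Z|>x)$ for all $x>0$. So (E) is unchanged if $a_n$ is replaced by $\varepsilon a_n$.

By Karamata's theorem and the centering assumptions, for large $x$,
$$E[Z^2;|Z|\le x]\le Cx^2P(|Z|>x),\qquad|E[Z;|Z|\le x]|\le CxP(|Z|>x).$$
Truncation and Chebyshev's inequality then show that, for uniformly bounded numbers $d_{n,l}$,
$$\sum_lP(|d_{n,l}Z|>a_n)\to0\quad\Longrightarrow\quad\sum_ld_{n,l}Z_{-l}=o_P(a_n).\tag{12}$$

Following the approach of [5], split $V_n=V_n^{\rm near}+V_n^{\rm far}$, according to whether $|l|\le2n$. Put $r_j=\Phi_j-\Phi\mathbf 1\{j\ge0\}$, so that $r_j\to0$ as $|j|\to\infty$. With $k=\lfloor nt\rfloor$,
$$g_{n,l}(t)=\Phi\mathbf 1\{-k\le l\le-1\}+r_{l+k}-r_l.\tag{13}$$
For each $\beta>0$, the number of $l$ with $|r_{l+k}-r_l|>\beta$ is bounded in $k$. Hence
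$$\limsup_n\sum_{|l|\le2n}P(|r_{l+k}-r_l||Z|>a_n)\le4\beta^\alpha.$$
By (12), the finite-dimensional distributions of $V_n^{\rm near}$ converge to those of $\Phi L$.

**Sufficiency.** By (E) and (12), $V_n^{\rm far}(t)\to0$ in probability, so Theorem 1 applies. By (E), the indices $|l|>2n$ contribute nothing to the limit in (1). In the cases $J_1$ and $M_1$, all the moduli $w_T(g_{n,l},\delta)$ vanish.

For $J_2$ and $M_2$, fix $\beta>0$ and choose $q$ with $|r_j|\le\beta$ for $|j|>q$. Consider a triple of times in the definition of $w_T(g_{n,l},\delta)$.

Suppose first that $t\in[\delta,1-\delta]$. For large $n$ the triple corresponds to values $\Phi_{j_1},\Phi_j,\Phi_{j_2}$ with $j-j_1>2q$ and $j_2-j>2q$. If $|j|>q$, then $\Phi_j$ is within $2\beta$ of one of the outer values. If $|j|\le q$, the outer values are within $\beta$ of $0$ and $\Phi$, and the condition in the table applies. In both cases the triple contributes at most $2\beta$.

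Any other triple lies in $[0,2\delta]$ or in $[1-2\delta,1]$. It also contributes at most $2\beta$, unless $l+\lfloor ns\rfloor\in[-q,q]$ for some $s$ in one of these two intervals. This happens for at most $4\delta n+O(q)$ indices $l$. With $D=2\sup_j|\Phi_j|$, we get
$$\limsup_n\sum_{|l|\le2n}P(w_T(\xi_{n,l},\delta)>\varepsilon)\le4(2\beta/\varepsilon)^\alpha+4\delta(D/\varepsilon)^\alpha.$$
Let $\beta\to0$ and then $\delta\to0$ to obtain (1).

**Necessity.** Convergence in $T$ implies finite-dimensional convergence, because $L$ has no fixed discontinuities. So (1) holds.

The near and far parts are independent, and the characteristic function of $\Phi L(t)$ has no zeros. Hence $V_n^{\rm far}(t)\to0$ in probability. Lévy's inequality for the symmetrized summands, together with (5) and (6), gives
$$\sum_{|l|>2n}P(|g_{n,l}(t)Z|>a_n/2)\to0\quad\text{for each }t.$$
By (7),
$$m_{n,l}\le\max_{t\in G_\delta}|g_{n,l}(t)|+w_T(g_{n,l},\delta).\tag{14}$$
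These two facts and (1) imply (E).

Suppose the condition in the table fails. For $M_2$ or $J_2$, some $\Phi_j$ is at positive distance from the segment joining $0$ and $\Phi$, or from $\{0,\Phi\}$, respectively. For $M_1$ or $J_1$, there are $j_1<j<j_2$ at which $d_M$ or $d_J$, respectively, of $(\Phi_{j_1},\Phi_j,\Phi_{j_2})$ is positive.

In each case there is $\beta>0$, independent of $\delta$, such that $w_T(g_{n,l},\delta)\ge\beta$ whenever $n$ is large and $(j-l)/n\in[\delta,1-\delta]$. With $\varepsilon=1$, the sum in (1) then has lower limit at least $(1-2\delta)\beta^\alpha$. This contradicts (1).

**The last two assertions.** Suppose $(\Phi_j)$ has finite $p$-variation with $p<\alpha$. By superadditivity, its $p$-variations on $[n,\infty)$ and $(-\infty,-n]$ tend to $0$. Splitting the indices $l$ into residue classes modulo $n$ gives $\sum_{|l|>2n}m_{n,l}^p=o(n)$. The $m_{n,l}$ are uniformly bounded, so Potter's bounds give $P(m_{n,l}|Z|>a_n)\le Cm_{n,l}^p/n$. This proves (E).

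If $P(|Z|>x)\sim\kappa x^{-\alpha}$, then $P(m_{n,l}|Z|>a_n)=(1+o(1))m_{n,l}^\alpha/n$ uniformly in $l$. This gives the stated equivalence. ∎

## 6. Proof of Theorem 3

(a) Regular variation with index $H$ is necessary by Lemma 5(ii), so assume it. With $b_n=\sigma_n$, the bound (8) holds. So does (9), whose proof used only tightness of $(S_k-S_k')/b_k$. By Lemma 6, $\sup_lm_{n,l}=o(\sigma_n)$.

It follows that for each $t$ the array $g_{n,l}(t)Z_{-l}/\sigma_n$ satisfies Lindeberg's condition. By stationarity and regular variation, the covariances of $V_n$ converge to $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. So the finite-dimensional distributions converge to those of $B_H$, and Theorem 1 applies.

Condition (2) implies (1), since $w_U(x,\delta)\le2\|x\|$. Conversely, Lindeberg's condition gives $\sum_lP(|g_{n,l}(t)Z|>\varepsilon\sigma_n)\to0$ for each $t$. Together with (14), this shows that (1) implies (2).

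(b) Put $D_n(\lambda)=\#\{l:m_{n,l}>\lambda\sigma_n\}$, with $D_n(\infty)=0$. The sum in (2) equals $ED_n(\varepsilon/|Z|)$. For each fixed $\lambda>0$, we have $D_n(\lambda)=0$ for large $n$. Under (3), $D_n(\varepsilon/|Z|)\le C|Z|^p/\varepsilon^p$, so dominated convergence gives (2).

Suppose (3) fails. For each fixed $n$ the inner supremum is finite, because $(m_{n,l})_l\in\ell^2\subset\ell^p$. So there are $n_i\to\infty$ and $\lambda_i>0$ with $\lambda_i^pD_{n_i}(\lambda_i)\ge4^i$. Necessarily $\lambda_i\to0$, and we may take the $\lambda_i$ distinct and at most $1$.

Let $Z^*$ be symmetric, with $P(|Z^*|=1/\lambda_i)=2^{-i}\lambda_i^p$ for $i\ge1$ and the remaining mass at $0$. Then $E|Z^*|^p=1$. Choose $\varepsilon>0$ so that $Z=\varepsilon Z^*$ has variance one. Then $ED_{n_i}(\varepsilon/|Z|)\ge2^i$, so (2) fails. ∎

**Example.** Let $0<H<1/2$, and take the causal filter with $c_0=1$ and $c_j=(j+1)^{H-1/2}-j^{H-1/2}$ for $j\ge1$. Then $\sigma_n\sim\kappa n^H$ [8, Example 2]. For $l\ge0$ we have $m_{n,l}=|g_{n,l}(1)|$, so these indices are negligible in (2) by Lindeberg's condition. Also $m_{n,l}=1$ for $-n\le l<0$, and $m_{n,l}=0$ for $l<-n$. The invariance principle therefore holds exactly when $x^{1/H}P(|Z|>x)\to0$.

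## 7. Proof of Proposition 4

For $k\ge1$ put
$$h_k=\tfrac1{10}k^{-1/4},\qquad\Delta_k(j)=\big(1-2^{-k}|j-4^k|\big)_+.$$
These tent functions have disjoint supports in the positive integers. Define
$$\Phi_j=\mathbf 1\{j\ge0\}-\sum_kh_k\Delta_k(j),\qquad c_j=\Phi_j-\Phi_{j-1}.$$
The filter is causal, with $\Phi=1$ and $0\le\Phi_j\le1$. For $p>1$,
$$\sum_j|c_j|^p=1+\sum_k2^{k+1}(h_k2^{-k})^p<\infty.$$

**Many remote responses are large.** Let $n=2^r$ with $r\ge8$. Suppose $r/2+1\le k\le r-1$ and $4^k-n\le l\le4^k-2^k$. Then $[l,l+n]$ contains both $4^k-2^k$ and $4^k$, so $m_{n,l}\ge h_k/2$. There are at least $r/4$ such $k$. The corresponding ranges of $l$ are disjoint, and each has at least $n/2$ elements. Thus
$$\#\{l:m_{n,l}\ge h_r/2\}\ge nr/8.\tag{15}$$

**Part (a).** In (13) we have $r_j=-\sum_kh_k\Delta_k(j)$. By Minkowski's inequality, for every $n$,
$$n^{-1/\alpha}\Big(\sum_l|r_{l+n}-r_l|^\alpha\Big)^{1/\alpha}\le C\sum_kh_k\min\big\{(2^k/n)^{1/\alpha},(2^k/n)^{1/\alpha-1}\big\}.$$
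The minimum decays geometrically as $k$ moves away from $\log_2n$, and $h_k\to0$. So the right side tends to $0$. By (12) and (13), the finite-dimensional distributions converge to those of $L$.

On the other hand, for each $K>0$ and large $n=2^r$, (15) gives
$$\sum_lP(m_{n,l}|Z|>Ka_n)\ge c\,K^{-\alpha}r^{1-\alpha/4}\to\infty.$$
By (5) and Theorem 1(b), $\max_{k\le n}|S_k|/a_n$ is not bounded in probability.

**Part (b).** The Fejér kernel formula gives, in $L^2$,
$$A(\omega):=\sum_jc_je^{ij\omega}=1-(1-e^{i\omega})\sum_kh_ke^{i4^k\omega}\frac{\sin^2(2^{k-1}\omega)}{2^k\sin^2(\omega/2)}.$$
Put $s=|\sin(\omega/2)|$. Including the factor $1-e^{i\omega}$, the $k$th term has modulus at most $2h_k\min\{2^ks,(2^ks)^{-1}\}$. These minima sum to at most $4$, so the terms with $k\ge k_0$ contribute at most $8h_{k_0}$.

The series therefore converges uniformly. Thus $A$ is continuous, $|A-1|\le4/5$ and $A(0)=1$. For standardized innovations, the spectral density $|A|^2/(2\pi)$ is continuous and strictly positive. Fejér's theorem gives $\sigma_n^2\sim n$.

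Take $n=2^r$ and $\lambda=h_r/(4\sigma_n)$. By (15), $\lambda^2D_n(\lambda)\ge c\sqrt r\to\infty$. So (3) fails for $p=2$, and the construction in Section 6 supplies the required symmetric $Z$. ∎

## Appendix. Criterion (4) for $J_2$ and $M_2$

These topologies are generated by the Hausdorff distance $d_T$ between closed graphs ($J_2$) or completed graphs ($M_2$) [19].

*Necessity.* By Skorokhod representation, it suffices to show that $\lim_{\delta\to0}\limsup_nw_T(x_n,\delta)=0$ whenever $d_T(x_n,x)\to0$ and $x$ is continuous at $0$ and $1$.

Fix $\beta>0$, and let $F\subset(0,1)$ be the finite set of times at which $x$ jumps by more than $\beta/2$. For small $\delta$, every interval of length at most $3\delta$ contains at most one point of $F\cup\{0,1\}$. If such an interval misses $F$, then $x$ oscillates by at most $\beta$ on it. For large $n$, Hausdorff convergence gives two bounds:

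- If $\operatorname{dist}(t,F)>\delta/5$, then $|x_n(t)-x(t)|\le2\beta$.
- If $|t-\tau|\le\delta/5$ with $\tau\in F$, then $x_n(t)$ is within $2\beta$ of $\{x(\tau-),x(\tau)\}$ for $J_2$, or of its convex hull for $M_2$.

Take a triple $(t_1,t,t_2)$ from the definition of $w_T$. If $t$ is of the second kind, then $x_n(t_1)$ and $x_n(t_2)$ are within $3\beta$ of $x(\tau-)$ and $x(\tau)$. Otherwise one of $t_1,t_2$ lies in the same component of $\{\operatorname{dist}(\cdot,F)>\delta/5\}$ as $t$. In both cases the triple contributes at most $5\beta$.

*Sufficiency.* Let $\pi_\delta x$ be the càdlàg step function taking the value of $x$ at the nearest point of $G_\delta$. Choosing $t_1,t_2\in G_\delta$ in the modulus gives
$$d_T(x,\pi_\delta x)\le2\delta\vee w_T(x,\delta).$$
For $M_2$ this also uses connectedness of completed graphs. Finite-dimensional convergence gives $\pi_\delta V_n\Rightarrow\pi_\delta V$. The necessity argument, applied to a constant sequence, gives $w_T(V,\delta)\to0$ a.s., so $\pi_\delta V\to V$ a.s. Now (4) and the approximation theorem [6, Theorem 3.2] give $V_n\Rightarrow V$. ∎
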